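\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Full-Spectrum Bishop-Gromov Exponent\\ for Arbitrary Complete Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The exponential growth rate allowed by the Bishop-Gromov theorem depends only on the lowest Ricci eigenvalue. We prove a bound whose rate depends on the whole Ricci spectrum. It holds at every center and every radius in any complete manifold, with no assumption of homogeneity or finite volume. In particular, if $\Ric\geq-K$ in dimension $d$ and the negative Ricci eigenvalues sum to at least $-S$, then the growth rate is at most $\frac12(\sqrt{dK}+\sqrt S)$. In high dimension, a space with few negative Ricci eigenvalues therefore grows at no more than about half the Bishop-Gromov rate. The general bound is optimal to leading order in $d$ along a family of spaces running from Sol geometry to hyperbolic space. The proof applies the Bochner formula both to a family of heat kernels and to their mixture.
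\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction for physicists}

In a negatively curved space, the volume of a ball of radius $r$ typically grows like $e^{hr}$. The subject of this paper is the exponent $h$:
\begin{equation}
\textbf{question:}\quad\text{how large can $h$ be, given the eigenvalues of the Ricci tensor?}
\end{equation}
Three spaces of dimension three show what is at stake. Here they are, with their Ricci eigenvalues:
\begin{equation}
\begin{array}{llll}
\mathbb H^3: & dz^2+e^{2z}dx^2+e^{2z}dy^2 & (-2,-2,-2) & \rightarrow\ h=2\\[2pt]
\mathbb H^2\times\R: & dz^2+e^{2\sqrt2z}dx^2+dy^2 & (-2,-2,0) & \rightarrow\ h=\sqrt2\\[2pt]
\mathrm{Sol}: & dz^2+e^{2z}dx^2+e^{-2z}dy^2 & (-2,0,0) & \rightarrow\ h=1 .
\end{array}
\end{equation}
The lowest eigenvalue is the same in all three, yet the exponents differ by up to a factor of two. This suggests a principle:
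\begin{equation}
\textbf{heuristic:}\quad\text{to grow at full speed, a space needs many negative eigenvalues.}
\end{equation}

\subsubsection{The Bishop-Gromov exponent}

If a complete $d$-dimensional space has $\Ric\geq-K$, the Bishop-Gromov (BG) theorem gives
\begin{equation}\label{eq:BG}
\text{BG bound:}\quad h\leq\sqrt{(d-1)K}.
\end{equation}
It allows $h=2$ for each of the three examples.

\subsubsection{The enhanced bound of Brown and Freedman}

Brown and Freedman \cite{BF22} found a refinement of the BG bound that involves every Ricci eigenvalue. They pointed out two limitations.

First, it bounds an individual ball in terms of the spectrum only when the space is homogeneous. For an inhomogeneous space of finite volume it bounds an average over centers. For one of infinite volume it cannot be evaluated without solving the geodesic equation.

Second, it does not change the exponent \eqref{eq:BG}. Even when just one eigenvalue is negative, the gain at large radius is a power of $r$.

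\subsubsection{New bound for all complete spaces}

We remove both limitations. Suppose the Ricci eigenvalues $\lambda_1\leq\dots\leq\lambda_d$ satisfy $\lambda_i\geq-k_i$ at every point, where $k_1\geq\dots\geq k_d\geq-k_1$ and $k_1>0$. The eigenvectors may vary arbitrarily. Take the maximum, the mean, and the root mean square of the bounds,
\begin{equation}\label{eq:moments}
K=k_1,\qquad \mu=\frac1d\sum_ik_i,\qquad \sigma=\Big(\frac1d\sum_ik_i^2\Big)^{1/2},
\end{equation}
and put
\begin{equation}\label{eq:eta}
\eta=\frac{\sqrt d}{4}\Big(\sqrt K+\sqrt{K+4\mu+4\sigma}\Big).
\end{equation}
Let $\omega_d$ be the volume of the Euclidean unit ball. We prove that for every center $q$ and every radius $r$,
\begin{equation}\label{eq:new}
\text{new theorem:}\quad \Vol B(q,r)\ \leq\ 2\sqrt d\;\omega_dr^d\,e^{\eta r}.
\end{equation}
This is Theorem~\ref{thm:volume} below. It has a simple special case. If the negative Ricci eigenvalues sum to at least $-S$ at every point, then
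\begin{equation}\label{eq:average}
h\ \leq\ \frac{\sqrt{dK}+\sqrt S}{2}.
\end{equation}
For large $d$, the number $\sqrt{dK}$ is the BG exponent and $\sqrt S$ is the exponent of the hyperbolic space of scalar curvature $-S$. The true exponent is at most the average of the two.

\subsection{Introduction for mathematicians}

Write $h(M)=\limsup_{r\to\infty}r^{-1}\log\Vol B(q,r)$ for the volume entropy of a complete Riemannian manifold. Several lines of work ask how much of the Ricci tensor is needed to control it.

The closest to ours is \cite{BF22}, which uses the invariance of Liouville measure and a rearrangement of Jacobi equations. Kwong \cite{Kw} developed that method into averaged comparisons and total volume bounds for closed manifolds. In a second paper \cite{BF23}, Brown and Freedman did improve the exponent, for homogeneous spaces of nonpositive sectional curvature, using curvature invariants beyond the Ricci tensor.

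For universal covers of closed manifolds, Ledrappier and Wang \cite{LW} showed that equality in \eqref{eq:BG} forces constant curvature. Integral versions of \eqref{eq:BG}, such as \cite{Au}, still involve only the lowest eigenvalue.

Scalar curvature alone is too weak. Kazaras, Song and Xu \cite{KSX} showed that a lower bound on it does not bound the entropy of a closed three-manifold. Wang and Zhu \cite{WZ} showed that for $d\geq4$ the hyperbolic value can be exceeded by small smooth perturbations with the same scalar curvature.

When $\Ric\geq0$, uniformly positive scalar curvature lowers the degree of polynomial growth by two. This conjecture of Gromov was recently proved by Antonelli \cite{An}, Ge \cite{Ge}, and Kong and Zhu \cite{KZ}. Koirala \cite{Ko} extended it to $\Ric\geq-K$, with an exponential factor $e^{C_d\sqrt K r}$ that does not depend on the other eigenvalues.

To our knowledge, \eqref{eq:new} is the first explicit improvement of the BG exponent, valid on all complete manifolds, that uses only lower bounds on Ricci eigenvalues. It is aimed at high dimension and broad spectrum, the regime that motivated \cite{BF22}. There it is optimal: Theorem~\ref{thm:sharp} gives examples with $h\geq(1-O(d^{-1/2}))\eta$ across the whole range of $(\mu+\sigma)/K$. We do not obtain exact sharpness in a fixed dimension, and for nearly constant spectra \eqref{eq:BG} remains slightly better. Section~\ref{sec:compare} gives the threshold.

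The proof builds on existing heat-flow methods. The quantity in Sec.~\ref{sec:harnack} is modeled on the Perelman-type Harnack expressions of Ni \cite{Ni} and Li and Xu \cite{LX}. Combining the Li-Yau inequality with relative entropy is due to Bakry and Ledoux \cite{BL}; for time-dependent weights in that argument see \cite{BaG,BBG}. Our covariance tensor is a weighted form of the heat-kernel Fisher metric used in \cite{Ge,Ko}. The picture in the next subsection is that of the F\"ollmer drift \cite{Le,ES} and of the time derivative of the entropic cost \cite{CT}. The step that brings in the spectrum is to run two Bochner formulas at once, one for a mixture and one for its components, so that together they control the covariance tensor.

\subsection{Heuristic physics proof overview}\label{sec:heuristic}

This subsection explains the factor $\frac12$. Nothing in it is used in the proofs. Assume that only a few Ricci eigenvalues are negative, and ignore logarithms.

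Choose a destination at random in $B(q,r)$. Its entropy is $H=\log\Vol B(q,r)$. Steer a Brownian particle from $q$ so that it arrives there at time $T$. An observer who sees the particle but not its destination can split the steering force into a mean and a fluctuation. The action spent on the fluctuation is the information the observer gains, which is $H$. The action spent on the mean is the relative entropy $L(T)\geq0$ of the destination with respect to free diffusion.

Let $\Theta$ be the rate at which the steering force focuses nearby trajectories. Conservation of energy along the steered motion gives
\begin{equation}
\frac{d}{dT}(TL)+H\approx\int_0^T\Theta\,dt .
\end{equation}
As in the Raychaudhuri equation, sustained focusing needs negative Ricci curvature along the force. The mean force is a single vector, and it may well point along a bad direction. The fluctuation behaves differently. If it were concentrated in a few directions, the observer would quickly resolve it and it would become part of the mean. So it must be spread over many directions, most of which are not negatively curved.

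Only the mean can therefore sustain focusing. This gives $\Theta\lesssim\sqrt{dKL/T}$, and hence
\begin{equation}
\frac{d}{dT}(TL)\ \lesssim\ \sqrt{dK\cdot TL}-H .
\end{equation}
At short times $TL\leq r^2/4$. If $H$ exceeded $\frac12\sqrt{dK}\,r$, then $TL$ would decrease ever faster and become negative, which is impossible.

\section{Mixtures of heat kernels}\label{sec:mixtures}

Throughout Secs.~\ref{sec:mixtures} and \ref{sec:geometry}, $(M,g)$ is a complete connected Riemannian manifold without boundary, of dimension $d\geq2$. We write $A\cdot B$ and $|A|$ for the Hilbert-Schmidt inner product and norm of symmetric two-tensors. Fix constants with $\sigma>0$ and $|\mu|\leq\sigma\leq K$. Our hypothesis is that at every point there is a symmetric two-tensor $Q$ such that
\begin{equation}\label{eq:hyp}
\Ric\geq-Kg,\qquad \Ric\geq-Q,\qquad \tr Q\leq d\mu,\qquad |Q|^2\leq d\sigma^2 .
\end{equation}
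The tensor $Q$ is used one point at a time and needs no regularity. The eigenvalue bounds $\lambda_i\geq-k_i$ imply \eqref{eq:hyp} with the constants \eqref{eq:moments}: take $Q=\operatorname{diag}(k_i)$ in an eigenbasis of $\Ric$.

Let $\Box=\partial_s-\Delta$, let $p_s(x,y)$ be the heat kernel, and let $P_s$ be the heat semigroup. We use five standard consequences of $\Ric\geq-Kg$.

\begin{enumerate}
\item[(F1)] We have $P_s1=1$. If $\Psi$ is smooth and bounded on $[s,T]\times M$ and $\Box\Psi\leq0$, then $\Psi(T,\cdot)\leq P_{T-s}[\Psi(s,\cdot)]$ \cite{Do}.

\item[(F2)] The kernel $p_s(x,y)$ is bounded as $(s,x)$ ranges over a compact subset of $(0,\infty)\times M$ and $y$ ranges over $M$. This follows from the Gaussian upper bound \cite{LY} and volume comparison.

\item[(F3)] By \cite[Theorems 1.2 and 1.5]{LX}, the first estimate being due also to Bakry and Qian,
\begin{align}
\frac{|\nabla_yp_s|^2}{p_s}&\leq\Big(1+\frac{2Ks}{3}\Big)\partial_sp_s+\Big(\frac d{2s}+\frac{dK}2\Big(1+\frac{Ks}3\Big)\Big)p_s,\label{eq:LY}\\
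-\log p_s(x,y)&\leq\frac d2\log(4\pi s)+\frac{\dist(x,y)^2}{4s}\Big(1+\frac{Ks}3\Big)+\frac{dKs}4 .\label{eq:lower}
\end{align}

\item[(F4)] For $f\in C_c^\infty(M)$ we have $|\nabla P_sf|\leq e^{Ks}P_s|\nabla f|$ \cite[Chapter 3]{BGL}.

\item[(F5)] Put $\rho=\dist(x,\cdot)$. As $s\to0$, uniformly in $x$,
\begin{equation}
P_s[\rho^2](x)\leq2ds+O(s^2),\qquad P_s[\rho^4](x)=O(s^2).
\end{equation}
Indeed, Laplacian comparison gives $\Delta\rho^2\leq2d+\frac23K\rho^2$ and $\Delta\rho^4\leq(4d+8)\rho^2+\frac43K\rho^4$. Apply It\^o's formula for the radial process \cite[Sec.~3.5]{Hs}, stopped on leaving a large ball, and then Gr\"onwall's inequality. The cut-locus term has the favorable sign.
\end{enumerate}

Let $f=\psi^2$ with $\psi\in C_c^\infty(M)$ not identically zero. The \emph{mixture} of heat kernels with weight $f$ is the positive function
\begin{equation}
u(s,y)=P_sf(y)=\int p_s(x,y)f(x)\,dx .
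\end{equation}
At each $(s,y)$ we can average over the source $x$ from which the heat came:
\begin{equation}
\av{F}=\frac1{u(s,y)}\int F(x)\,p_s(x,y)f(x)\,dx .
\end{equation}
Put $\ell=\log p_s(x,y)$. With all derivatives taken in $y$, define
\begin{equation}\label{eq:defs}
E=-\av{\ell},\quad a=|\nabla\log u|^2,\quad b=\av{|\nabla\ell|^2},\quad A=\Hess\log u,\quad B=-\av{\Hess\ell}.
\end{equation}
Since $f$ has compact support, these are smooth for $s>0$, and we may differentiate under the integral sign.

\subsection{Simple example: two sources}

For illustration, replace $f\,dx$ by two equal point masses at $\pm x_0$ in flat space. Then $\nabla\ell=(x-y)/2s$, and
\begin{equation}
B=\frac g{2s},\qquad A=-\frac g{2s}+\frac{x_0\otimes x_0}{4s^2\cosh^2(x_0\cdot y/2s)} .
\end{equation}
The last term is the covariance of $\nabla\ell$, so that covariance equals $A+B$. It can be large in a single direction only if one of the two Hessians is large. The Bochner formula penalizes large Hessians, and the next lemma records this on a general manifold.

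\subsection{Mixing lemma}

\begin{lemma}[Mixing lemma]\label{lem:mix}
We have
\begin{equation}\label{eq:mix0}
u\tr B=ub-\Delta u,\qquad \Box(uE)=ub,\qquad \Box(u\log u)=-ua,
\end{equation}
and
\begin{align}
\Box(ua)&\leq2u\big(Ka-|A|^2\big),\label{eq:mix1}\\
\Box(u\tr B)&\leq2u\big(Ka+Q\cdot(A+B)-|B|^2\big).\label{eq:mix2}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $u$ gives $\nabla\log u=\av{\nabla\ell}$ and $u^{-1}\Hess u=-B+\av{\nabla\ell\otimes\nabla\ell}$. The trace of the second identity is the first claim in \eqref{eq:mix0}. Subtracting $\nabla\log u\otimes\nabla\log u$ from it gives
\begin{equation}\label{eq:cov}
A+B=\av{\nabla\ell\otimes\nabla\ell}-\av{\nabla\ell}\otimes\av{\nabla\ell}\ \geq\ 0 .
\end{equation}
By the chain rule and the Bochner formula, any positive solution $U$ of the heat equation satisfies
\begin{equation}
\Box(U\log U)=-\frac{|\nabla U|^2}U,\qquad
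\Box\frac{|\nabla U|^2}U=-2U\big(|\Hess\log U|^2+\Ric(\nabla\log U,\nabla\log U)\big).
\end{equation}
Taking $U=u$ gives \eqref{eq:mix1} and the last claim in \eqref{eq:mix0}. Taking $U=p_s(x,\cdot)$ and integrating against $f(x)\,dx$ gives $\Box(uE)=ub$. Since $\Box\Delta u=0$, it also gives
\begin{equation}
\Box(u\tr B)=\Box(ub)=-2u\,\av{|\Hess\ell|^2+\Ric(\nabla\ell,\nabla\ell)} .
\end{equation}
Jensen's inequality gives $\av{|\Hess\ell|^2}\geq|B|^2$. By \eqref{eq:cov} and \eqref{eq:hyp},
\begin{equation}
\av{\Ric(\nabla\ell,\nabla\ell)}=\Ric(\nabla\log u,\nabla\log u)+\Ric\cdot(A+B)\geq-Ka-Q\cdot(A+B).
\end{equation}
This proves \eqref{eq:mix2}.
\end{proof}

The usual estimate would have $Kb$ on the right of \eqref{eq:mix2}. Here the worst-case constant $K$ multiplies only $a$, the square of the mean. The remaining curvature term is linear in $A$ and $B$, so the negative quadratic terms can absorb it.

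\subsection{Weight lemma}

We will add the relations of Lemma~\ref{lem:mix} with time-dependent weights. Choosing the weights is a problem in one-variable calculus.

\begin{lemma}[Weight lemma]\label{lem:weight}
For any $T,\alpha>0$ there are smooth functions $w\geq0$, $v>0$, $\theta>0$ and $\phi$ on $(0,T]$ with the following properties.
\begin{enumerate}
\item[(i)] $w(T)=0$, $\ w(s)\leq s$, and $v(s)=O(s)$.
\item[(ii)] $1+w'=4\theta w$, and $v'+2Kv+2Kw\leq K/(2\alpha)$.
\item[(iii)] $\phi(s)=\frac d2\log(4\pi s)+d+o(1)$ as $s\to0$, and
\begin{equation}\label{eq:phiprime}
\frac{\phi'}d=2w\theta^2+2\mu w\theta+\frac{\sigma^2w}2+\frac{\sigma^2w^2}{2v}.
\end{equation}
\item[(iv)] $\phi(T)\leq\frac d2\log(4\pi eT)+\frac d2(\alpha+\mu+\sigma)T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=2\alpha+\sigma$ and $\tau=\kappa T$, and define
\begin{equation}
w=\frac{\sinh(\kappa s)\sinh(\kappa(T-s))}{\kappa\sinh\tau},\qquad
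\theta=\frac\kappa2\coth(\kappa s),\qquad
v=\frac{\sigma(1-e^{-2Ks})}{4\alpha\kappa}.
\end{equation}
Since $\sinh(\kappa(T-s))\leq e^{-\kappa s}\sinh\tau$, we have
\begin{equation}\label{eq:wbound}
w\leq\frac{1-e^{-2\kappa s}}{2\kappa}\leq\min\Big(s,\frac1{2\kappa}\Big),
\end{equation}
and (i) follows. The addition formula for $\sinh$ gives $1+w'=4\theta w$. Also $v'+2Kv=K\sigma/(2\alpha\kappa)$ and $2Kw\leq K/\kappa$, and these two constants sum to $K/(2\alpha)$. This proves (ii).

The right side of \eqref{eq:phiprime} is $\frac1{2s}+O(1)$ near $s=0$, so (iii) defines a unique function $\phi$. It satisfies
\begin{equation}\label{eq:phiT}
\frac{\phi(T)}d=\frac12\log(4\pi T)+1+\int_0^T\Big(\frac{\phi'}d-\frac1{2s}\Big)ds .
\end{equation}
To estimate the integral, put
\begin{equation}
\chi(z)=1-\frac z{e^z-1},\qquad J=\int_0^{2\tau}\frac{\chi(z)}z\,dz=\tau-\log\frac{\sinh\tau}\tau .
\end{equation}
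The function $\chi(z)=1+\frac z2-\frac z2\coth\frac z2$ is concave and tends to $0$ at $z=0$. Therefore $\chi(2\tau)\leq J$. Moreover
\begin{equation}\label{eq:chi}
\chi(z)-\frac{1-e^{-z}}2=\frac{\sinh z-z}{e^z-1}\geq0,\qquad\text{so}\qquad(1-e^{-z})^2\leq2\chi(z).
\end{equation}

We now take the terms of \eqref{eq:phiprime} in order. For the first, direct calculation gives
\begin{equation}
2w\theta^2=\frac{\kappa^2}2w+\frac\kappa2\big(\coth(\kappa s)-\coth\tau\big),\qquad
\int_0^Tw\,ds=\frac{\tau\coth\tau-1}{2\kappa^2}.
\end{equation}
Using $\tau\coth\tau=\tau+1-\chi(2\tau)$, we obtain
\begin{equation}\label{eq:t1}
\int_0^T\Big(2w\theta^2-\frac1{2s}\Big)ds=\frac12\log\frac{\sinh\tau}\tau-\frac{\tau\coth\tau+1}4\ \leq\ \frac\tau4-\frac12-\frac J4 .
\end{equation}
For the second, (ii) gives
\begin{equation}\label{eq:t2}
\int_0^T2\mu w\theta\,ds=\frac\mu2\int_0^T(1+w')\,ds=\frac{\mu T}2 .
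\end{equation}
For the last two, use \eqref{eq:wbound} and $(1-e^{-z})^{-1}\leq1+z^{-1}$:
\begin{equation}
\frac{\sigma^2w}2+\frac{\sigma^2w^2}{2v}\ \leq\ \frac{\sigma^2}{4\kappa}+\frac{\alpha\sigma}{2\kappa}+\frac{\alpha\sigma}{4\kappa K}\,\frac{(1-e^{-2\kappa s})^2}s\ \leq\ \frac\sigma4+\frac{\chi(2\kappa s)}{4s}.
\end{equation}
The second step uses $2\alpha\leq\kappa$, $\sigma\leq K$ and \eqref{eq:chi}. These two terms thus contribute at most $\sigma T/4+J/4$. When we add \eqref{eq:t1} and \eqref{eq:t2}, the terms in $J$ cancel. The integral in \eqref{eq:phiT} is therefore at most $-\frac12+\frac12(\alpha+\mu+\sigma)T$, which is (iv).
\end{proof}

\subsection{Harnack lemma}\label{sec:harnack}

\begin{lemma}[Harnack lemma]\label{lem:harnack}
Fix $q\in M$ and $T>0$, and normalize $f$ so that $u(T,q)=1$. Put $L=P_T[f\log f](q)$, which is nonnegative by Jensen's inequality. Then
\begin{equation}\label{eq:harnack}
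E(T,q)-T\Delta u(T,q)\ \leq\ \frac d2\log(4\pi eT)+\frac d2(\mu+\sigma)T+\sqrt{dKTL}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\alpha>0$, take the weights from Lemma~\ref{lem:weight}, and define on $(0,T]\times M$
\begin{equation}\label{eq:Psi}
\Psi=uE-s\Delta u+w\,u\tr B+v\,ua-\phi\,u+\frac K{2\alpha}\,u\log u .
\end{equation}

\medskip\noindent\emph{Step 1: $\Psi$ is a subsolution.}
By \eqref{eq:mix0}, $\Box(uE-s\Delta u)=u\tr B$. Lemma~\ref{lem:mix} then gives
\begin{equation}
\begin{split}
\frac{\Box\Psi}u\leq{}&\Big[(1+w')\tr B+2w\,Q\cdot B-2w|B|^2\Big]+\Big[2w\,Q\cdot A-2v|A|^2\Big]\\
&+\Big[v'+2Kv+2Kw-\frac K{2\alpha}\Big]a-\phi' .
\end{split}
\end{equation}
By Lemma~\ref{lem:weight}(ii), the third bracket is nonpositive and the first is
\begin{equation}
2w\big((2\theta g+Q)\cdot B-|B|^2\big)\leq\frac w2|2\theta g+Q|^2\leq d\Big(2w\theta^2+2\mu w\theta+\frac{\sigma^2w}2\Big).
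\end{equation}
The second bracket is at most $w^2|Q|^2/(2v)\leq d\sigma^2w^2/(2v)$. By \eqref{eq:phiprime} these bounds sum to $\phi'$. Hence $\Box\Psi\leq0$.

\medskip\noindent\emph{Step 2: the maximum principle applies.}
The functions $u=P_sf$ and $\Delta u=P_s\Delta f$ are bounded. Since $f=\psi^2$, we have $|\nabla f|\leq C\sqrt f$. So (F4) and Cauchy-Schwarz give
\begin{equation}\label{eq:ua}
ua=\frac{|\nabla u|^2}u\leq C^2e^{2Ks}\frac{(P_s\sqrt f)^2}{P_sf}\leq C^2e^{2KT}.
\end{equation}
Integrating \eqref{eq:LY} against $f(x)\,dx$ gives, uniformly on $(0,T]\times M$,
\begin{equation}\label{eq:ub}
0\leq ub\leq\frac d{2s}\,u+O(1).
\end{equation}
Finally, $uE=-\int p_s\log p_s\,f\,dx$ is bounded on $[s_0,T]\times M$ for each $s_0>0$, by (F2). Thus $\Psi$ is bounded on each such set. By (F1), and because $w(T)=0$, $va\geq0$ and $u(T,q)=1$,
\begin{equation}\label{eq:maxp}
E(T,q)-T\Delta u(T,q)-\phi(T)\ \leq\ \Psi(T,q)\ \leq\ P_{T-s}[\Psi(s,\cdot)](q)\qquad(0<s<T).
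\end{equation}

\medskip\noindent\emph{Step 3: the limit $s\to0$.}
Insert \eqref{eq:lower}, \eqref{eq:ua}, \eqref{eq:ub} and Lemma~\ref{lem:weight}(i),(iii) into \eqref{eq:Psi}. The logarithmic terms cancel, and uniformly in $y$,
\begin{equation}\label{eq:smalls}
\Psi(s,y)\leq\frac{1+Ks/3}{4s}\int\dist(x,y)^2p_s(x,y)f(x)\,dx-\frac d2\,u+\frac K{2\alpha}\,u\log u+o(1).
\end{equation}
We integrate this against $p_{T-s}(q,y)\,dy$.

Let $\delta>0$. By continuity and (F2), there is $C_\delta$ such that
\begin{equation}
p_{T-s}(q,y)\leq p_T(q,x)+\delta+C_\delta\dist(x,y)^2
\end{equation}
for all $x$ in the support of $f$, all $y\in M$, and all small $s$. By (F5), the first term of \eqref{eq:smalls} therefore contributes at most
\begin{equation}
\frac d2\int\big(p_T(q,x)+\delta\big)f(x)\,dx+o(1)=\frac d2\Big(1+\delta\int f\Big)+o(1).
\end{equation}
The second term contributes exactly $-d/2$. The third contributes $KL/(2\alpha)+o(1)$, since $|u-f|\leq s\sup|\Delta f|$. Letting $s\to0$ and then $\delta\to0$ in \eqref{eq:maxp}, we find
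\begin{equation}
E(T,q)-T\Delta u(T,q)\leq\phi(T)+\frac{KL}{2\alpha}.
\end{equation}
Now apply Lemma~\ref{lem:weight}(iv). The infimum of $\frac12dT\alpha+KL/(2\alpha)$ over $\alpha>0$ is $\sqrt{dKTL}$, which gives \eqref{eq:harnack}.
\end{proof}

\section{Geometry: the full-spectrum theorem}\label{sec:geometry}

We first bound the entropy of a probability density in terms of its spread, and then specialize to balls. Put $\beta=\sqrt{dK}$ and $\gamma=2\eta-\beta$. The definition \eqref{eq:eta} of $\eta$ and the inequality $\mu+\sigma\geq0$ give
\begin{equation}\label{eq:quadratic}
\gamma\geq0,\qquad \gamma\eta=\frac d2(\mu+\sigma).
\end{equation}

\subsection{Full-spectrum bound for entropy}

\begin{thm}\label{thm:entropy}
Assume \eqref{eq:hyp}. Let $\nu$ be a probability density on $M$ that is the square of a function in $C_c^\infty(M)$. If $q\in M$ and $\int\dist(q,x)^2\nu(x)\,dx\leq r^2$, then
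\begin{equation}\label{eq:entropy}
H:=-\int\nu\log\nu\ \leq\ \frac d2\log\frac{2\pi e\,r^2}d+\eta r .
\end{equation}
\end{thm}

\begin{proof}
By continuity in $r$, we may assume that the second moment is strictly less than $r^2$. Define
\begin{equation}
L(T)=\int\nu(x)\log\frac{\nu(x)}{p_T(x,q)}\,dx,\qquad W(T)=TL(T).
\end{equation}
The function $W$ is smooth and nonnegative for $T>0$. By \eqref{eq:lower},
\begin{equation}\label{eq:W0}
\limsup_{T\to0}W(T)<\frac{r^2}4 .
\end{equation}
For each $T$, apply Lemma~\ref{lem:harnack} with $f=\nu/p_T(\cdot,q)$. For this choice,
\begin{equation}
u(T,q)=1,\quad P_T[f\log f](q)=L(T),\quad E(T,q)=H+L(T),\quad \Delta u(T,q)=-L'(T).
\end{equation}
In view of \eqref{eq:quadratic}, the lemma becomes the differential inequality
\begin{equation}\label{eq:ode}
W'(T)\leq\frac d2\log(4\pi eT)-H+\gamma\eta T+\beta\sqrt{W(T)} .
\end{equation}
Suppose \eqref{eq:entropy} fails, and put $T_0=r^2/(2d)$. Then $H>\frac d2\log(4\pi eT_0)+\eta r$, so
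\begin{equation}\label{eq:ode2}
W'(T)<\frac d2\log\frac T{T_0}-\eta(r-\gamma T)+\beta\sqrt{W(T)} .
\end{equation}

We claim that
\begin{equation}\label{eq:barrier}
2\sqrt{W(T)}<r-\gamma T\qquad\text{for }0<T\leq T_0 .
\end{equation}
This holds for small $T$ by \eqref{eq:W0}. Suppose equality first occurs at $T_1\leq T_0$. There $W$ meets the function $(r-\gamma T)^2/4$ from below, so $W'(T_1)\geq-\frac\gamma2(r-\gamma T_1)$. But \eqref{eq:ode2} gives
\begin{equation}
W'(T_1)<\Big(\frac\beta2-\eta\Big)(r-\gamma T_1)=-\frac\gamma2(r-\gamma T_1).
\end{equation}
This contradiction proves \eqref{eq:barrier}.

By \eqref{eq:barrier} and $2\eta\geq\beta$, the last two terms of \eqref{eq:ode2} have nonpositive sum on $(0,T_0]$. Integrating and using \eqref{eq:W0},
\begin{equation}
W(T_0)<\frac{r^2}4+\frac d2\int_0^{T_0}\log\frac T{T_0}\,dT=\frac{r^2}4-\frac d2\,T_0=0 .
\end{equation}
This contradicts $W\geq0$.
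\end{proof}

\subsection{Full-spectrum bound for volume}

\begin{thm}[Main theorem]\label{thm:volume}
Let $M$ be a complete connected Riemannian manifold of dimension $d\geq2$ satisfying \eqref{eq:hyp}, with $\sigma>0$ and $|\mu|\leq\sigma\leq K$. Then for every $q\in M$ and every $r>0$,
\begin{equation}\label{eq:main}
\Vol B(q,r)\leq\Big(\frac{2\pi e}d\Big)^{d/2}r^de^{\eta r},\qquad
\eta=\frac{\sqrt d}4\Big(\sqrt K+\sqrt{K+4\mu+4\sigma}\Big).
\end{equation}
In particular $h(M)\leq\eta$.
\end{thm}

\begin{proof}
Take a nonzero $\zeta\in C_c^\infty(B(q,r))$ with $0\leq\zeta\leq1$, and put $\nu=\zeta^2/\int\zeta^2$. The second moment of $\nu$ about $q$ is at most $r^2$, and its entropy is at least $\log\int\zeta^2$. Apply Theorem~\ref{thm:entropy} and let $\int\zeta^2$ increase to $\Vol B(q,r)$.
\end{proof}

Stirling's formula gives $(2\pi e/d)^{d/2}\leq\sqrt{\pi d}\,e^{1/(6d)}\omega_d\leq2\sqrt d\,\omega_d$, which yields the form \eqref{eq:new}.

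\subsection{Bound in terms of the trace}

\begin{cor}\label{cor:trace}
Let $M$ be complete and connected with $\Ric\geq-Kg$. Suppose that at every point the negative eigenvalues of $\Ric$ sum to at least $-S$, where $0<S\leq dK$. Then for all $q$ and $r$,
\begin{equation}
\Vol B(q,r)\leq2\sqrt d\;\omega_dr^d\exp\Big(\frac{\sqrt{dK}+\sqrt S}2\,r\Big).
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] If $-Kg\leq\Ric\leq0$ and the scalar curvature is at least $-S$, then $h\leq\frac12(\sqrt{dK}+\sqrt S)$.
\item[(b)] If $\Ric\geq-Kg$ and at most $j\geq1$ Ricci eigenvalues are negative at each point, then $h\leq\frac12(\sqrt d+\sqrt j)\sqrt K$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $Q$ be the negative part of $\Ric$. Then $0\leq Q\leq Kg$ and $\tr Q\leq S$, so $|Q|^2\leq KS$. Thus \eqref{eq:hyp} holds with $\mu=S/d$ and $\sigma=\sqrt{KS/d}$. For these values $K+4\mu+4\sigma=(\sqrt K+2\sqrt{S/d})^2$, so $\eta=\frac12(\sqrt{dK}+\sqrt S)$. Part (a) is immediate, and for (b) take $S=jK$.
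\end{proof}

\section{Exploring the full-spectrum theorem}

\subsection{Example: from Sol to hyperbolic space}

For integers $m\geq1$ and $0\leq l\leq m$, let $G_{m,l}$ be $\R^m\times\R^l\times\R$ with the homogeneous metric
\begin{equation}
e^{2z}|dx|^2+e^{-2z}|dy|^2+dz^2 .
\end{equation}
Its dimension is $d=m+l+1$. The space $G_{m,0}$ is hyperbolic space and $G_{1,1}$ is Sol. Each $G_{m,m}$ covers a closed manifold, the mapping torus of $m$ copies of a hyperbolic automorphism of the two-torus. The entropy of these spaces is known; see \cite{Sc} for Sol and \cite{GL} for the general case. We need only a lower bound, which we include.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $\eta$ be computed from the Ricci spectrum of $G_{m,l}$ using \eqref{eq:moments} and \eqref{eq:eta}. Then
\begin{equation}\label{eq:sharp}
m\ \leq\ h(G_{m,l})\ \leq\ \eta\ \leq\ m+\frac14+\frac{\sqrt{d-1}}2 .
\end{equation}
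Since $m\geq(d-1)/2$, the ratio $\eta/h$ is $1+O(d^{-1/2})$, uniformly over the family.
\end{thm}

\begin{proof}
For a metric $dz^2+\sum_ie^{2c_iz}dx_i^2$, the Ricci eigenvalue is $-\sum_jc_j^2$ along $z$ and $-c_i\sum_jc_j$ along $x_i$. So the numbers $k_i$ for $G_{m,l}$ are
\begin{equation}
m+l\ \ \text{(once)},\qquad m-l\ \ \text{($m$ times)},\qquad -(m-l)\ \ \text{($l$ times)}.
\end{equation}
Put $S=(m+l)+(m-l)^2$, which is minus the scalar curvature. Then $K=d-1$, $\ \sum k_i=S$ and $\sum k_i^2=KS$. The algebra in Corollary~\ref{cor:trace} gives
\begin{equation}
2\eta=\sqrt{d(d-1)}+\sqrt{d-1+(m-l)^2}\ \leq\ \Big(m+l+\frac12\Big)+\Big(\sqrt{d-1}+m-l\Big).
\end{equation}
This is the last inequality in \eqref{eq:sharp}. The middle one is Theorem~\ref{thm:volume}.

For the first, take $r\geq1$ and consider the region
\begin{equation}
|x|\leq1,\qquad r-1\leq z\leq r,\qquad |y|\leq e^z .
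\end{equation}
Each of its points is reached from the origin by a path of length at most $r+2$: move first in $x$, then in $z$, then in $y$. The volume element is $e^{(m-l)z}\,dx\,dy\,dz$, so the region has volume $\omega_m\omega_l\int_{r-1}^re^{mz}dz$. Hence $h\geq m$.
\end{proof}

Theorem~\ref{thm:volume} can be written as
\begin{equation}
h\leq\sqrt{dK}\;F\Big(\frac{\mu+\sigma}K\Big),\qquad F(t)=\frac{1+\sqrt{1+4t}}4,\qquad 0\leq t\leq2 .
\end{equation}
Let $d\to\infty$ with $(m-l)/(m+l)\to c\in[0,1]$. Then $(\mu+\sigma)/K\to c^2+c$, which takes every value in $[0,2]$. So $F$ is the smallest continuous function for which this inequality holds in all dimensions.

Likewise, \eqref{eq:average} is the best linear bound, even among universal covers of closed manifolds with $\Ric\leq0$. Suppose $h\leq c_1\sqrt{dK}+c_2\sqrt S$ holds for these in all dimensions. The spaces $G_{m,m}$ force $c_1\geq\frac12$, and hyperbolic spaces force $c_1+c_2\geq1$. Since $S\leq dK$, any such bound follows from \eqref{eq:average}.

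\subsection{Comparison with BG at large radius}\label{sec:compare}

By \eqref{eq:quadratic}, $\eta$ is the positive root of $2\eta^2-\sqrt{dK}\,\eta=\frac d2(\mu+\sigma)$. It is therefore smaller than the BG exponent $\sqrt{(d-1)K}$ exactly when
\begin{equation}
\frac d2(\mu+\sigma)<\Big(2(d-1)-\sqrt{d(d-1)}\Big)K .
\end{equation}
Since $\sqrt{d(d-1)}<d-\frac12$, it suffices that $\mu+\sigma\leq(2-3/d)K$. In Corollary~\ref{cor:trace} we have $\sigma\leq\frac12(K+S/d)$, so it suffices that $S\leq(d-2)K$. Thus in every dimension $d\geq3$, two nonnegative Ricci eigenvalues at each point are enough to lower the exponent.

Brown and Freedman \cite[Sec.~4.3]{BF22} tested their bound on the spectrum with one eigenvalue $-(d-1)$ and all others zero. For odd $d$ this is the spectrum of $G_{m,m}$. The exponents compare as follows:
\begin{equation}
\begin{array}{ll}
\text{BG and enhanced BG:} & d-1\\[2pt]
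\text{Theorem~\ref{thm:volume}:} & \frac12\big(\sqrt{d(d-1)}+\sqrt{d-1}\big)\\[2pt]
\text{attained by $G_{m,m}$:} & \frac12(d-1).
\end{array}
\end{equation}

\subsection{Comparison with BG at finite radius}

For very small balls the BG bound is better than \eqref{eq:main}, since it is asymptotic to the Euclidean volume. The crossover, however, need not recede as the dimension grows.

Take $K=d-1$ and suppose only $o(d)$ eigenvalues are negative. At fixed $r$, and up to factors $e^{o(d)}$, the BG bound is $\omega_d(\sinh r)^d$ and ours is $\omega_d(re^{r/2})^d$. For each $r\geq4.4$, ours is smaller by a factor exponential in $d$.

\section{Conclusion}

The Bishop-Gromov bound lets all of the motion take place along the most negatively curved direction. In our argument that direction is available only to the predictable part of the motion. The part that distinguishes one destination from another feels the mean and the root mean square of the Ricci spectrum. The averaging is over destinations and not over starting points, which is why neither homogeneity nor finite volume is needed.

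Three features of the proof can keep the bound from being tight.

\begin{enumerate}
\item The direction of motion.

We let all $d$ directions contribute to focusing, whereas along a geodesic only $d-1$ can. For hyperbolic space this gives $\sqrt{d(d-1)}$ in place of $d-1$. We have not determined the exact optimal exponent in a fixed dimension.

\item Reduction to three numbers.

The spectrum enters only through $K$, $\mu$ and $\sigma$. To leading order this loses nothing for the spectra of Theorem~\ref{thm:sharp}. We do not claim optimality for every spectrum.

\item Sectional curvature.

The spaces $G_{m,m}$, which force the term $\frac12\sqrt{dK}$, have sectional curvatures of both signs. For manifolds of nonpositive sectional curvature and scalar curvature at least $-S$, we do not know whether $h\leq C\sqrt S$ with $C$ independent of dimension.
\end{enumerate}

\appendix

\section{Counterexample to a relative version}

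The BG theorem also bounds ratios of volumes. One might hope for a relative form of Theorem~\ref{thm:volume},
\begin{equation}\label{eq:relative}
\Vol B(q,r)\leq C\,r^de^{\eta r}\,\Vol B(q,1)\qquad(r\geq1),
\end{equation}
with $C$ independent of $q$ and $r$. This is false. For ratios, a single negative eigenvalue already permits the full BG exponent.

Let $d\geq3$, and give $\R\times\mathbb S^{d-1}$ the complete metric
\begin{equation}
dz^2+R(z)^2g_{\mathbb S^{d-1}},\qquad R(z)=\tfrac12\log(1+e^z).
\end{equation}
Its Ricci eigenvalues are
\begin{equation}
-(d-1)\frac{R''}R\ \ \text{(once)},\qquad \frac{(d-2)(1-R'^2)-RR''}{R^2}\ \ \text{($d-1$ times)}.
\end{equation}
We have $0<R'<\frac12$. The inequalities $t/(1+t)\leq\log(1+t)\leq t$ give $0<R''\leq R$ and $RR''\leq\frac14$. So the first eigenvalue is at least $-(d-1)$ and the others are positive. Corollary~\ref{cor:trace} applies with $K=S=d-1$, and $\eta<d-1$ by Sec.~\ref{sec:compare}.

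Now let the height $z_0$ of the center $q$ tend to $-\infty$. The ball $B(q,r)$ contains the slab $|z-z_0|<r-\pi R(z_0)$ and lies in the slab $|z-z_0|<r$. Also $R(z_0)\to0$, and $R(z_0+t)/R(z_0)\to e^t$ locally uniformly in $t$. Hence for each fixed $r$,
\begin{equation}
\frac{\Vol B(q,r)}{\Vol B(q,1)}\ \longrightarrow\ \frac{\sinh((d-1)r)}{\sinh(d-1)} .
\end{equation}
For large $r$ this contradicts \eqref{eq:relative}.

\end{document}
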